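\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{An asymptotically sharp rainbow Tur\'an theorem\\ with prescribed colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give every edge of a graph or hypergraph $H$ its own dense host, and ask for a copy of $H$ that takes each edge from its own host. For the triangle this is the setting of the rainbow version of Mantel's Theorem. We solve the partite form of the problem asymptotically for every graph of large maximum degree, and for every hypergraph of bounded rank with small codegrees: one simple construction is optimal, up to a factor $1+o(1)$ in the missing densities. The critical density is $1-\frac{1+o(1)}{2r}$ for $K_r$, which confirms a conjecture of Csikv\'ari and Nagy asymptotically, and it is $1-(1+o(1))(1-\frac1s)^{s-1}\binom{r}{s-1}^{-1}$ for the complete $s$-uniform hypergraph on $r$ vertices. When the hosts are graphs on a common vertex set, density $1-\frac{1-o(1)}{2\Delta}$ forces every $H$ of maximum degree $\Delta$, and the constant $\frac12$ is best possible. The main theorem is also an asymptotically tight form of the Lov\'asz Local Lemma for events determined by independent variables.
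\end{abstract}

\section{Introduction}

Our graphs and hypergraphs are finite and have no repeated edges, and every edge has at least two vertices. The \emph{rank} of a hypergraph is the size of a largest edge. The \emph{codegree} of two distinct vertices is the number of edges containing both. We write $K_r^{(s)}$ for the complete $s$-uniform hypergraph on $r$ vertices. We begin with the rainbow form of Mantel's Theorem.

\begin{theorem}[Aharoni, DeVos, Gonz\'alez Hermosillo de la Maza, Montejano and \v{S}\'amal \cite{ADGMS}]\label{mantel}
If each of three graphs $G_1,G_2,G_3$ on the same $n$ vertices has more than $\frac{26-2\sqrt7}{81}n^2$ edges, then some triangle $x_1x_2x_3$ has $x_1x_2\in E(G_1)$, $x_2x_3\in E(G_2)$ and $x_3x_1\in E(G_3)$.
\end{theorem}

The constant cannot be lowered. The authors of \cite{ADGMS} asked about unequal densities, a question answered in \cite{FMR}, and about larger cliques. Beyond the triangle there are two natural versions. One may allow the colours to be assigned to the edges in any order, as in \cite{ADGMS,IKLS}. Or one may prescribe the colour of each edge, as Diwan and Mubayi \cite{DM} did for two colours (see also \cite{LMT}). We study the second, more demanding, version.

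It is best stated in partite form. Let $H$ be a hypergraph with vertex set $V$. Take a finite nonempty set $\Omega_v$ for each $v\in V$, and put $\Omega_I=\prod_{v\in I}\Omega_v$ for $I\subseteq V$. For each edge $e$ take a \emph{host} $G_e\subseteq\Omega_e$, whose \emph{density} is $|G_e|/|\Omega_e|$. A \emph{transversal copy} of $H$ is a tuple $x\in\Omega_V$ whose restriction $x_e$ lies in $G_e$ for every edge $e$. Which densities force a transversal copy?

Let $\eps(H)$ be the supremum of the numbers $p$ such that density at least $1-p$ in every host is enough. The number $1-\eps(H)$ is called the \emph{critical density} of $H$. Bondy, Shen, Thomass\'e and Thomassen \cite{BSTT} proved that it is $\frac{\sqrt5-1}{2}$ for the triangle. Nagy \cite{Nagy} found it for trees and cycles, and Markstr\"om and Thomassen \cite{MTh} studied $K_{s+1}^{(s)}$. Csikv\'ari and Nagy \cite{CN} proved that $\frac1{4(\Delta-1)}\le\eps(H)\le\frac1\Delta$ for graphs of maximum degree $\Delta\ge2$. To our knowledge, the best bounds for large cliques have been
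\[
\frac{1-o(1)}{4r}\le\eps(K_r)\le\frac{1+o(1)}{2r}.
\]

The upper bounds come from the following construction, which for graphs is the \emph{star decomposition} of \cite{CN}. Let $p=(p_e)$ be a vector of nonnegative numbers indexed by the edges. Order $V$ linearly, write $\max e$ for the last vertex of $e$, and define in this order
\begin{equation}\label{star}
m_v=1-\sum_{e:\,\max e=v}\ \frac{p_e}{\prod_{u\in e-v}m_u},
\end{equation}
stopping if a number $m_v\le0$ appears. We say that $p$ \emph{passes the star test} if, for every order, all the numbers $m_v$ are positive.

Suppose that $p$ fails the test, and that for some order the recursion stops at $w$. Let every $\Omega_v$ be the interval $[0,1)$. For each $v\le w$, cover $[\max(m_v,0),1)$ by intervals $J_e$, one for each edge with $\max e=v$, where $J_e$ has length at most $p_e/\prod_{u\in e-v}m_u$. Remove from the complete host on $e$ the box $J_e\times\prod_{u\in e-v}[0,m_u)$, which has measure at most $p_e$. By induction a transversal copy must have $x_v<m_v$ for all $v\le w$, and this is impossible at $w$. If $p$ is rational, then $[0,1)$ can be replaced by a finite set. So no rational vector that fails the test gives densities $1-p_e$ that force a transversal copy.

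Csikv\'ari and Nagy asked whether this construction is optimal. They showed that it is not always so, using two triangles with a common vertex and unequal densities, but conjectured that it is optimal for complete and complete bipartite graphs with equal densities. Our main result says that it is asymptotically optimal in great generality.

\begin{theorem}\label{main}
For every $s\ge2$ and $\gamma>0$ there is $\delta>0$ with the following property. Let $H$ be a hypergraph of rank at most $s$, and let $p$ be a nonnegative vector with $\sum_{e\ni u,v}p_e\le\delta$ for all distinct vertices $u,v$. If $(1+\gamma)p$ passes the star test and every host $G_e$ has density at least $1-p_e$, then there is a transversal copy of $H$.
\end{theorem}

The number $\delta$ does not depend on the size of $H$. For graphs the condition involving $\delta$ just says that each $p_e$ is small. Let $\sigma(H)$ be the supremum of the constants that pass the star test.

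\begin{corollary}\label{cor}
Fix $s\ge2$.
\begin{enumerate}[(1)]
\item If $H$ has rank at most $s$ and the ratio of its maximum codegree to its maximum degree tends to zero, then $\eps(H)=(1-o(1))\sigma(H)$. In particular, this holds for all graphs whose maximum degree tends to infinity.
\item As $r\to\infty$,
\[
\eps(K_r)=\frac{1+o(1)}{2r}\qquad\text{and}\qquad
\eps(K_r^{(s)})=(1+o(1))\Bigl(1-\frac1s\Bigr)^{s-1}\binom{r}{s-1}^{-1}.
\]
\item As $r+r'\to\infty$, we have $\eps(K_{r,r'})=\frac{1+o(1)}{r+r'}$.
\end{enumerate}
\end{corollary}

Thus both cases of the conjecture of Csikv\'ari and Nagy hold asymptotically. We do not prove its exact form.

In Theorem~\ref{mantel} the hosts are undirected graphs on one vertex set. For such hosts our method doubles the general bound $\frac1{4(\Delta-1)}$.

\begin{theorem}\label{common}
For every $0<\gamma<1$ there is $\Delta_0$ with the following property. Let $H$ be a graph of maximum degree at most $\Delta$, where $\Delta\ge\Delta_0$, and let $n$ be sufficiently large in terms of $H$ and $\gamma$. If $G_e$, $e\in E(H)$, are graphs on the same $n$ vertices and
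\[
|E(G_e)|\ge\Bigl(1-\frac{1-\gamma}{2\Delta}\Bigr)\binom n2\qquad\text{for every }e,
\]
then there are distinct vertices $x_v$, $v\in V(H)$, with $x_ux_v\in E(G_{uv})$ for every edge $uv$ of $H$.
\end{theorem}

Here $\frac1{2\Delta}$ is asymptotically best possible. Take a rational $p>\frac1{4(\Delta-1)}$. The map $m\mapsto1-(\Delta-1)p/m$ has no positive fixed point, so $p$ fails the star test on a deep $(\Delta-1)$-ary tree, ordered from the leaves to the root. Carry out the construction above with all $\Omega_v$ equal to the same $n$-set, and delete an unordered pair from $G_e$ if either of its orderings was removed. The resulting graphs have density at least $1-2p-o(1)$ and contain no copy of the tree with the prescribed colours.

Theorem~\ref{common} need not be sharp for an individual graph. For cliques it does show that missing density $c/r$ is allowed when $c<\frac12$. Tur\'an's Theorem might suggest that every $c<1$ is allowed, but this is false. Let $r$ be odd, let $p=c/r$ with $c<1$, and put $h_j=\sqrt{1-jp}$. Split the edges on $\{1,\dots,r-1\}$ into $r-2$ perfect matchings, and remove $[0,h_{j-1})^2\setminus[0,h_j)^2$ from the hosts of the $j$th matching. This forces $x_1,\dots,x_{r-1}$ into $[0,h_{r-2})$. Now cut $[0,1)$ into $r-1$ equal intervals, and remove from the host of the edge $ir$ all pairs between the $i$th interval and $[0,h_{r-2})$. No place is left for $x_r$. The last hosts lose measure at most $2h_{r-2}/(r-1)$, which is less than $p$ if $c>2\sqrt2-2$ and $r$ is large.

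\begin{problem}
What is the supremum of the numbers $c$ such that, for large $r$ and large $n$, any $\binom r2$ graphs of density $1-c/r$ on the same $n$ vertices contain a rainbow $K_r$ with prescribed colours? It lies between $\frac12$ and $2\sqrt2-2$.
\end{problem}

We close this section with the probabilistic side of the question. Our proof works for any independent variables $X_v$ with finitely many values. So Theorem~\ref{main} gives a condition under which events $B_e$ can all be avoided, where $B_e$ is determined by $X_e$ and has probability at most $p_e$. This is the setting of most applications of the Lov\'asz Local Lemma \cite{EL}. Shearer \cite{Shearer} found the optimal condition that uses only the dependency graph. Kolipaka and Szegedy \cite{KS} observed that it is not optimal for events determined by independent variables, and He, Li, Liu, Wang and Xia \cite{HLLWX} studied this gap and described the exact boundary by a mathematical program. For bounded rank and small codegrees, Theorem~\ref{main} identifies that boundary asymptotically with the recursion \eqref{star}. Sharp results of a related kind are known for independent transversals \cite{LS,GS}. They assume that no single value conflicts with a large part of any one class, which excludes the construction above.

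Our proof borrows the table of samples and the witness trees of Moser and Tardos \cite{MT}. The idea of resampling only some of the variables of an event is due to Harris and Srinivasan \cite{HS}.

\section{Proof}

We shall choose a random tuple and repair each violated edge by resampling just one of its vertices. This saves a constant factor over resampling them all. The price is that the vertex cannot be chosen freely: the values that stay behind must not exclude a noticeable part of its class. So the hosts decide how the work is divided among the vertices. The first half of the proof shows that no division is noticeably worse than those that come from linear orders. The second half shows that the repairs come to an end.

For a vector $a=(a_v)$ and $I\subseteq V$ we write $a^I=\prod_{v\in I}a_v$.

\begin{observation}\label{basic}
Suppose that $q$ passes the star test. Fix an order, compute $m_v$ from $q$, and put $A_v=1/m_v$. Then
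\begin{equation}\label{Aeq}
A_v=1+\sum_{e:\,\max e=v}q_eA^e ,
\end{equation}
and the following hold.
\begin{enumerate}[(1)]
\item Every $q'$ with $0\le q'\le q$ passes the test, and its numbers satisfy $1\le A'_v\le A_v$.
\item $\sum_{e\ni v}q_e<1$ for every $v$.
\item If $\theta q$ passes the test, where $\theta>1$, then $A_v\le\theta/(\theta-1)$.
\end{enumerate}
\end{observation}

\begin{proof}
Equation \eqref{Aeq} is \eqref{star} multiplied by $A_v$. Part (1) follows by induction along the order, and (2) by placing $v$ last. For (3), part (1) shows that the sum in \eqref{star} for $q$ is at most $1/\theta$ times the sum for $\theta q$, and the latter is less than $1$.
\end{proof}

We derive the corollary first, since it shows how \eqref{Aeq} is used.

\begin{proof}[Proof of Corollary~\ref{cor}]
The construction gives $\eps(H)\le\sigma(H)$. If $H$ has maximum degree $\Delta$, then $\sigma(H)\le1/\Delta$ by Observation~\ref{basic}. So Theorem~\ref{main} applies to every constant $p<\sigma(H)/(1+\gamma)$ once all codegrees are at most $\delta\Delta$. This proves (1), and it remains to compute $\sigma$.

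For $K_r^{(s)}$ all orders are equivalent. Write $p=(s-1)!/L^{s-1}$ and $g(S)=S-S^s/(sL^{s-1})$. The function $g$ increases on $[0,L]$, and its maximum over $S\ge0$ is $g(L)=(1-\frac1s)L$. Put $S_k=A_1+\dots+A_k$. As long as $m_1,\dots,m_k$ are positive, summing \eqref{Aeq} gives
\begin{equation}\label{sum}
k=S_k-p\sum_{e\subseteq\{1,\dots,k\}}A^e\ \ge\ g(S_k).
\end{equation}
Fix $0<c<1$ and suppose that $r\le g(cL)$, with $r$ large. If $S_{k-1}\le cL$, then $m_k\ge1-c^{s-1}$. Hence $S_k\le cL+O(1)\le L$, and \eqref{sum} gives $S_k\le cL$. By induction $p$ passes the test. Conversely, suppose that $\theta p$ passes, for a fixed $\theta>1$. Then $A_k=O(1)$ and $p=O(r^{1-s})$, so $\sum_eA^e=S_r^s/s!-O(r^{s-1})$. The equality in \eqref{sum} now gives $r\le g(L)+O(1)$. Thus the threshold is at $r=(1-\frac1s+o(1))L$, which proves (2).

For $K_{r,r'}$ we recall the computation of $\sigma$, whose value appears in \cite{CN}. Let $x$ and $y$ be the values of $1-p\sum A_v$, summed over the vertices placed so far in the first and in the second side. A new vertex of the first side has $m_v=y$ and changes $x$ to $x-p/y$, and similarly for the second side. So each step lowers $xy$ by exactly $p$. Hence $p$ passes if $p<1/(r+r'-1)$. For $p=1/(r+r'-1)$ it fails in any order whose last two vertices lie on opposite sides.
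\end{proof}

Equations such as \eqref{Aeq} count trees, which we now define recursively. A \emph{derivation with root $v$} is a rooted tree whose root is labelled $v$. Either the root is a leaf, or it carries an edge $e\ni v$ and has one child for each $u\in e$, the subtree at that child being a derivation with root $u$. In particular one child of an internal node has the same label as the node. The \emph{size} of a derivation is its number of internal nodes. Given numbers $t_{e,v}\ge0$ for $v\in e$, the \emph{weight} of a derivation is the product of $t_{e,v}$ over its internal nodes, where $v$ is the label of the node and $e$ is its edge. Induction on the depth gives the following.

\begin{observation}\label{trees}
If $a_v\ge0$ and $a_v\ge1+\sum_{e\ni v}t_{e,v}a^e$ for every $v$, then the derivations with root $v$ have total weight at most $a_v$.
\end{observation}

In the next two lemmas the constants in $O(\cdot)$ depend only on $s$ and $\theta$. For $w\ne v$, let $A_{v\setminus w}$ be the value of $A_v$ after $w$ is moved to the end of the order. It does not depend on the original position of $w$.

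\begin{lemma}\label{influence}
Let $H$ have rank at most $s$. Suppose that $\theta>1$, that $\theta^2q$ passes the star test, and that $\sum_{e\ni u,v}q_e\le\delta$ for all $u\ne v$. Then for every order the numbers computed from $q$ satisfy
\[
0\le A_v-A_{v\setminus w}=O(\delta)\qquad\text{and}\qquad\sum_{w\ne v}(A_v-A_{v\setminus w})=O(1).
\]
\end{lemma}

\begin{proof}
Put $t_{e,v}=q_e$ if $v=\max e$, and $t_{e,v}=0$ otherwise. The total weights of the derivations with the various roots are finite by Observation~\ref{trees}. They satisfy \eqref{Aeq}, which determines them in order, so they equal the numbers $A_v$. In the same way, $A_{v\setminus w}$ is the total weight of the derivations with root $v$ that do not use the label $w$.

Let $C=\theta/(\theta-1)$. Apply this description and Observation~\ref{basic}(3) to $\theta q$. It follows that the derivations with root $v$ and size $k$ have total weight at most $C\theta^{-k}$. Each has at most $sk+1$ nodes, and this gives the second estimate.

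A derivation with root $v$ that uses the label $w$ has an internal node with some label $u\ne w$ whose edge $e$ contains $w$. Replace the subtree at this node by the subtree at its child labelled $u$. The original derivation can be recovered from the smaller one, the position of the node, the edge $e$, and the subtrees at the other children. Since $e$ contains both $u$ and $w$,
\[
A_v-A_{v\setminus w}\le\sum_{k\ge0}C\theta^{-k}(sk+1)\cdot\delta C^{s-1}=O(\delta).\qedhere
\]
\end{proof}

In \eqref{Aeq} each edge is charged to its last vertex. The next lemma allows the charge to be divided arbitrarily among its vertices.

\begin{lemma}\label{balance}
For every $s\ge2$ and $\theta>1$ there is $\delta>0$ such that the following holds under the hypotheses of Lemma~\ref{influence}. For any numbers $\pi_{e,v}\ge0$ with $\sum_{v\in e}\pi_{e,v}=1$ for every edge $e$, there are numbers $a_v\ge1$ such that, for every $v$,
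\[
a_v\ge1+\frac1\theta\sum_{e\ni v}q_e\pi_{e,v}a^e
\qquad\text{and}\qquad
\frac1\theta\sum_{e\ni v}q_ea^{e-v}\le1 .
\]
\end{lemma}

\begin{proof}
Let $y\in[0,|V|]^V$. Choose independent times $\tau_v$, with $\tau_v$ uniform in $[y_v,y_v+1]$, and order $V$ by time. This makes the numbers $A_v$ random. Put
\[
f_v=\E(A_v\mid\tau_v),\qquad b_v=\E A_v,\qquad c_{e,v}=\E\bigl(\mathbf 1_{\{\max e=v\}}f^e\bigr).
\]
The variables $f_v$ are independent, so $\E f^I=b^I$ for every $I$, and
\begin{equation}\label{csum}
\sum_{v\in e}c_{e,v}=b^e .
\end{equation}

We use the Efron--Stein inequality \cite[Theorem 3.1]{BLM}: if $Z$ is a bounded function of independent variables $\tau_w$, and $Z_w$ is a bounded function of the variables other than $\tau_w$, then $\operatorname{Var}Z\le\sum_w\E(Z-Z_w)^2$. Applied conditionally on $\tau_v$, together with Lemma~\ref{influence}, it gives
\[
\E(A_v-f_v)^2\le\sum_{w\ne v}\E(A_v-A_{v\setminus w})^2=O(\delta).
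\]
Hence both $\E|A_v-f_v|$ and $\E|A_{v\setminus w}-f_v|$ are $O(\sqrt\delta)$. Now take expectations in \eqref{Aeq}, and in the inequality $\sum_{e\ni v}q_e\prod_{u\in e-v}A_{u\setminus v}<1$, which is the star test with $v$ last. Replace each factor $A_u$ or $A_{u\setminus v}$ by $f_u$. All these factors are $O(1)$ and $\sum_{e\ni v}q_e<1$, so for some $\xi=O(\sqrt\delta)$ we have
\begin{equation}\label{approx}
b_v\ge1-\xi+\sum_{e\ni v}q_ec_{e,v}
\qquad\text{and}\qquad
\sum_{e\ni v}q_eb^{e-v}\le1+\xi
\end{equation}
for all $v$ and all $y$.

We next choose $y$ so that all the numbers
\[
z_v(y)=\sum_{e\ni v}q_e\bigl(c_{e,v}-\pi_{e,v}b^e\bigr)
\]
are nonnegative. The law of each $\tau_v$ is continuous in $y_v$ in total variation, and each $A_v$ is a bounded function of the times. So the functions $z_v$ are continuous. Map the cube $[0,|V|]^V$ to itself by sending $y_v$ to the point of $[0,|V|]$ nearest to $y_v-z_v(y)$. By Brouwer's theorem this map has a fixed point $y$. At this point, $z_v<0$ implies $y_v=|V|$, and $z_v>0$ implies $y_v=0$.

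Suppose that $z_w<0$ for some $w$. The numbers $y_v$ include $|V|$, so they cut $[0,|V|]$ into at most $|V|$ intervals. One of these has length at least $1$. Let $S$ be the set of vertices $v$ for which $y_v$ is at or above its upper end. Then $w\in S$, and $z_v\le0$ for all $v\in S$, so $\sum_{v\in S}z_v<0$. However, almost surely every vertex of $S$ comes after every vertex outside $S$. So an edge that meets $S$ has its last vertex in $S$, and \eqref{csum} gives
\[
\sum_{v\in S}z_v=\sum_{e:\,e\cap S\ne\emptyset}q_eb^e\Bigl(1-\sum_{v\in e\cap S}\pi_{e,v}\Bigr)\ge0,
\]
a contradiction.

We may therefore replace $c_{e,v}$ by $\pi_{e,v}b^e$ in \eqref{approx}. The numbers $a_v=b_v/(1-\xi)$ are as required, provided that $\delta$ is so small that $\xi<1$ and $(1+\xi)(1-\xi)^{1-s}\le\theta$.
\end{proof}

We turn to the hosts. Let $X_v\in\Omega_v$ be independent and uniform, and regard the set $B_e=\Omega_e\setminus G_e$ as an event. For $J\subseteq V$, a tuple $x\in\Omega_J$ and a vertex $v\notin J$, put
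\[
W(x)=\sum_{e\supseteq J}\Pr(B_e\mid X_J=x),
\qquad
W_v(x)=\sum_{e\supseteq J\cup\{v\}}\Pr(B_e\mid X_J=x).
\]
A coordinate $v$ of a tuple $x\in\Omega_I$ is \emph{$\beta$-light} if $W_v(x_J)\le\beta$ for every nonempty $J\subseteq I-v$. A \emph{choice of $\beta$-targets} selects, for every edge $e$ and every $x\in B_e$ that has a $\beta$-light coordinate, one such coordinate, called the \emph{target} of $x$. We write $B_{e,v}$ for the set of tuples in $B_e$ with target $v$. Both theorems will follow from the next result.

\begin{lemma}\label{resample}
For every $s\ge2$ and $\theta>1$ there are $\beta,\delta>0$ with the following property. Let $H$ have rank at most $s$, and suppose that
\begin{equation}\label{codeg}
\sum_{e\ni u,v}\Pr(B_e)\le\delta\qquad\text{for all }u\ne v.
\end{equation}
Suppose also that, for some choice of $\beta$-targets, there are numbers $a_v\ge1$ such that, for every $v$,
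\begin{equation}\label{cond}
a_v\ge1+\theta\sum_{e\ni v}\Pr(B_{e,v})\,a^e
\qquad\text{and}\qquad
\theta\sum_{e\ni v}\Pr(B_e)\,a^{e-v}\le1 .
\end{equation}
Then there is a transversal copy of $H$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\theta^4=1+\gamma$ and $q=\theta^2p$, so that $\theta^2q$ passes the star test. Take $\beta$ from Lemma~\ref{resample}, and make any choice of $\beta$-targets. Since $\sum_{v\in e}\Pr(B_{e,v})\le p_e$, there are numbers $\pi_{e,v}\ge0$ with sum $1$ on each edge and $\Pr(B_{e,v})\le p_e\pi_{e,v}$. If $\delta$ is small enough, then Lemma~\ref{balance} supplies numbers that satisfy \eqref{cond}, and Lemma~\ref{resample} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{common}]
We apply Lemma~\ref{resample}, with $s=2$ and $\theta=1+\gamma$, to the complete graph on $V=V(H)$. Every $\Omega_v$ is the common vertex set. Let $B_{uv}$ consist of the pairs $(x,x)$ and, when $uv\in E(H)$, of the ordered pairs that are not adjacent in $G_{uv}$. Condition \eqref{codeg} holds when $\Delta$ and $n$ are large.

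Each $B_{uv}$ is symmetric, so a coordinate of $(x,x')$ is light exactly when the other coordinate of $(x',x)$ is light. For $x\ne x'$ we can therefore give these two pairs opposite targets, if they have targets at all. Then
\[
\sum_{u\ne v}\Pr(B_{uv,v})\le\frac{1-\gamma}4+\frac{|V|}n
\qquad\text{and}\qquad
\sum_{u\ne v}\Pr(B_{uv})\le\frac{1-\gamma}2+\frac{|V|}n .
\]
For large $n$, condition \eqref{cond} holds with every $a_v=2$.
\end{proof}

It remains to prove Lemma~\ref{resample}. Its hypotheses imply
\begin{equation}\label{deg}
\sum_{e\ni v}\Pr(B_e)\le1\qquad\text{for every }v.
\end{equation}
We must first deal with the tuples that have no target. Call a nonempty tuple \emph{$\beta$-stuck} if it has no $\beta$-light coordinate. In the next lemma a tuple counts as one of its own restrictions.

\begin{lemma}\label{knots}
For all $s\ge2$ and $\beta,\kappa>0$ there is $\delta>0$ with the following property. If $H$ has rank at most $s$ and \eqref{codeg} and \eqref{deg} hold, then there is a family $\mathcal K$ of nonempty tuples such that every $\beta$-stuck tuple with at most $s$ coordinates has a restriction in $\mathcal K$, and
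\[
\sum_{I\ni v}\Pr(X_I\in\mathcal K)\le\kappa\qquad\text{for every }v.
\]
\end{lemma}

\begin{proof}
Let $R=s2^s$ and $\beta_0=\min(\beta,1)$. Choose $\beta_0>\beta_1>\dots>\beta_R\ge\delta>0$ so that every ratio $\beta_{h+1}/\beta_h^s$ is sufficiently small. For $0\le h<R$, call a tuple $x\in\Omega_I$ with $|I|\le s$ an \emph{$h$-knot} if
\begin{enumerate}[(i)]
\item $x$ is $\beta_h$-stuck, but none of its proper restrictions is; and
\item none of the numbers $W_u(x_J)$, with $u\in I$ and $\emptyset\ne J\subseteq I-u$, lies in $(\beta_{h+1},\beta_h]$.
\end{enumerate}
Let $\mathcal K$ consist of the $h$-knots for all $h$. A $\beta$-stuck tuple with at most $s$ coordinates gives fewer than $R$ numbers in (ii), so it satisfies (ii) for some $h$. It is $\beta_h$-stuck, and a minimal $\beta_h$-stuck restriction of it is an $h$-knot.

Fix $v$ and $h$, and let $x\in\Omega_I$ be an $h$-knot with $v\in I$. We expose $x$ in stages, starting from $I_0=\emptyset$ and $u_0=v$. Given $I_j$ and $u_j$, choose a nonempty $J_j\subseteq I-u_j$ with $W_{u_j}(x_{J_j})>\beta_h$, and put $I_{j+1}=I_j\cup J_j$. If $I_{j+1}\ne I$, let $u_{j+1}$ be a $\beta_h$-light coordinate of $x_{I_{j+1}}$. These choices are possible by (i). The choice of $u_j$ ensures that $J_j\not\subseteq I_j$, so there are at most $s$ stages.

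We bound the total probability of all such exposures, one stage at a time. Given $x_{I_j}$, there are at most $s2^s$ choices for $u=u_j$ and $J=J_j\cap I_j$. By Markov's inequality, the sum over the possible sets $I'=J_j\setminus I_j$ of new coordinates satisfies
\[
\sum_{I'}\Pr\bigl(W_u(x_J,X_{I'})>\beta_h\bigr)
\le\frac1{\beta_h}\sum_{I'}\ \sum_{e\supseteq J\cup I'\cup\{u\}}\Pr(B_e\mid X_J=x_J)
\le\frac{2^s\,W_u(x_J)}{\beta_h}.
\]
If $J=\emptyset$, then $W_u(x_J)\le1$ by \eqref{deg}. If $J\ne\emptyset$, then $W_u(x_J)\le\beta_{h+1}$, by (ii) and the lightness of $u$. So every stage contributes a factor $O_s(1/\beta_h)$. At one stage we have $v\in I'$, and this stage contributes only $O_s(\beta_{h+1}/\beta_h)$. Indeed, either $J\ne\emptyset$, or every edge in the middle sum contains both $u$ and $v$, so that \eqref{codeg} applies. The total is $O_s(\beta_{h+1}/\beta_h^s)$, which we may make smaller than $\kappa/R$.
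\end{proof}

We need the following standard form of the Local Lemma \cite{EL,AS}. Suppose that each of finitely many events is determined by at most $N$ members of a family of independent variables, and that for each variable the events involving it have probabilities summing to at most $\frac1{4N}$. Then with positive probability none of the events occurs.

\begin{proof}[Proof of Lemma~\ref{resample}]
Choose an integer $\ell$ so large that the numbers $M=s\ell+1$ and $N=s(M+1)$ satisfy $M\theta^{-\ell}\le\frac1{12N}$. Then choose, in this order, a large $K\ge s$, small $\beta$ and $\kappa$, and a small $\delta\le\beta/s$. Let $\mathcal K$ be given by Lemma~\ref{knots}.

Make a random table with one column for each $v\in V$ and with rows $0,\dots,M$. The cells of column $v$ hold copies of $X_v$, and all cells are independent. A \emph{placement} of a set $I\subseteq V$ consists of one cell from each column in $I$. It displays a tuple in $\Omega_I$. A placement of an edge $e$ is \emph{bad} if its tuple lies in $B_e$. We shall exclude three kinds of event.

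\medskip
\noindent\emph{Exceptional tuples.} An event of the first kind says that a given placement of a nonempty set of at most $s$ vertices displays a tuple $x$ with $x\in\mathcal K$ or $W(x)>K$.

\medskip
\noindent\emph{Long derivations.} We associate a cell with each node of a derivation. Its column is the label of the node. Its row is $0$ for a leaf, and otherwise is one more than the row of the child with the same label. The derivation \emph{occurs} if, for every internal node, with label $v$ and edge $e$ say, the cells of its children display a tuple in $B_{e,v}$. A derivation is \emph{proper} if its leaves have distinct labels. An event of the second kind says that a given proper derivation of size in $(\ell,M]$ occurs.

\medskip
\noindent\emph{Tangles.} A \emph{tangle} consists of a vertex $v$ and placements $P_0,\dots,P_k$ of edges $e_0,\dots,e_k$, where $1\le k\le M$, such that
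\begin{enumerate}[(T1)]
\item $v\in e_0\cap e_1$, and each of the sets $e_1\cap e_2,\dots,e_{k-1}\cap e_k$ and $e_k\cap e_0$ contains a vertex other than $v$;
\item no two of the placements share a cell, except that $P_0$ and $P_k$ may share cells outside column $v$.
\end{enumerate}
An event of the third kind says that, for a given tangle, all its placements are bad, the tuple of $P_0$ has target $v$, and every nonempty restriction $x$ of this tuple has $W(x)\le K$.

\begin{claim}
There is a table in which none of these events occurs.
\end{claim}

\begin{proof}[Proof of Claim 1]
Each event involves at most $N$ columns. Fix a column $w$. By the Local Lemma it suffices to show that, for each kind, the events involving $w$ have probabilities summing to at most $\frac1{12N}$.

By Markov's inequality and \eqref{deg}, we have $\sum_{I\ni w}\Pr(W(X_I)>K)\le2^s/K$. So the first kind contributes at most $(M+1)^s(\kappa+2^s/K)$, which is small enough.

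In a proper derivation, distinct nodes have distinct cells. So its probability of occurring is the product of the numbers $\Pr(B_{e,v})$ over its internal nodes. If its size exceeds $\ell$, this is at most $\theta^{-\ell}$ times its weight for $t_{e,v}=\theta\Pr(B_{e,v})$. A derivation that involves $w$ has a leaf labelled $w$, and we build it by climbing from this leaf to the root. In a step upwards from a node labelled $u$, we choose the edge $e\ni u$ and the label $v\in e$ of the parent, and the subtrees at the other children. By Observation~\ref{trees} and \eqref{cond}, these choices have total weight at most
\[
\sum_{e\ni u}\sum_{v\in e}t_{e,v}\,a^{e-u}\le1 .
\]
The number of steps is between $1$ and $M$. So the second kind contributes at most $M\theta^{-\ell}$.

For tangles we expose the placements one at a time, summing over the edge at each stage. The length $k$, the rows, and the vertices and cells at which an edge meets those already exposed can be chosen in a number of ways bounded in terms of $s$ and $M$. We suppress this factor. A placement that uses only unexposed cells then contributes at most $1$ if one vertex of its edge is specified, by \eqref{deg}, and at most $\delta$ if two are, by \eqref{codeg}. Let $J$ be the set of columns in which $P_0$ and $P_k$ share a cell, and let $x$ be the tuple in these cells. When $J\ne\emptyset$, the event requires $W_v(x)\le\beta$ and $W(x)\le K$.

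Suppose first that $w\in e_j$ for some $j\ge1$. Expose $P_j$, and then the rest of $P_1,\dots,P_k$, working outwards along the path. Each contributes at most $1$. Finally $P_0$ contributes at most $W_v(x)\le\beta$ if $J\ne\emptyset$, and at most $\delta$ otherwise.

Suppose next that $w\in e_0$. Expose $P_0$ first, at a cost of at most $1$. If $k=1$, then $e_1$ contains $v$, and $P_1$ contributes at most $W_v(x)\le\beta$ if $J\ne\emptyset$, and at most $\delta$ otherwise. If $k\ge2$, then $P_k$ contributes at most $K$, and each of $P_{k-1},\dots,P_2$ contributes at most $1$. The edge $e_1$ contains $v$ and a different vertex of $e_2$, so $P_1$ contributes at most $\delta$.

In all, the third kind contributes $O_{s,M}(\beta+K\delta)$, which is small enough.
\end{proof}

Fix such a table, and run the following procedure. Initially the \emph{current} cell of each column is in row $0$. Suppose that the current cells give a bad placement of some edge. Its tuple has no restriction in $\mathcal K$, so it is not stuck and has a target $v$. We then perform a \emph{step}, in which the current cell of column $v$ moves down by one row. If no such edge exists, then the current cells display a transversal copy and we stop.

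Each cell that becomes current has a derivation, called its \emph{history}. The history of a cell in row $0$ is a leaf. The history of a cell reached in a step has a root carrying the edge of that step, and the subtrees at its children are the histories of the cells in the placement of that step. Every history occurs, and its root is associated with the cell in question.

\begin{claim}
Every history is proper and has size at most $\ell$.
\end{claim}

\begin{proof}[Proof of Claim 2]
Let $D$ be the first history for which this fails. The subtrees at the children of its root have size at most $\ell$, so $D$ has size at most $M$. Since no event of the second kind occurs, $D$ is not proper.

Each internal node of $D$ comes from a step. List the distinct steps arising in this way as $c_1,c_2,\dots$, from the latest to the earliest. For $i\ge2$, the target of $c_i$ belongs to the edge of some $c_j$ with $j<i$, because the cell reached in $c_i$ is used at its parent in $D$. Also, the cell abandoned in $c_i$ lies in none of the placements of $c_1,\dots,c_{i-1}$. Say that $c_i$ \emph{closes} if its edge meets the union of the edges of $c_1,\dots,c_{i-1}$ in a vertex other than its target. If $c_i$ does not close, then its placement is disjoint from those of $c_1,\dots,c_{i-1}$.

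Suppose that no step closes, so that the placements are pairwise disjoint. As $D$ is not proper, two of its nodes have the same cell. Choose such a pair with the least sum of depths. Neither node is the root, whose cell has not yet been used in any step. Their parents are distinct, because siblings have different labels. But the two parents come from steps whose placements share a cell, and hence from the same step. So the parents also have the same cell, a contradiction.

Now let $i$ be least such that $c_i$ closes, and denote its edge, placement and target by $e_0$, $P_0$ and $v$. The steps $c_1,\dots,c_{i-1}$ have pairwise disjoint placements. Their edges form a connected hypergraph, which contains $v$ and another vertex of $e_0$. Among these steps choose a shortest sequence, with edges $e_1,\dots,e_k$ and placements $P_1,\dots,P_k$, such that $v\in e_1$, consecutive edges meet, and $e_k$ meets $e_0-v$. By minimality, $v\notin e_j$ for $j\ge2$, and $e_j$ misses $e_0-v$ for $j<k$. The cell of $P_0$ in column $v$ lies in none of $P_1,\dots,P_k$. So (T1) and (T2) hold. All these placements are bad, the tuple of $P_0$ has target $v$, and its nonempty restrictions have $W\le K$ because no event of the first kind occurs. Thus an event of the third kind occurs, a contradiction.
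\end{proof}

The row of a cell is at most the size of its history. By Claim 2, the procedure never moves beyond row $\ell$. It therefore stops, and it does so at a transversal copy of $H$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ADGMS} R.~Aharoni, M.~DeVos, S.~Gonz\'alez Hermosillo de la Maza, A.~Montejano and R.~\v{S}\'amal, A rainbow version of Mantel's Theorem, \emph{Advances in Combinatorics} 2020:2.

\bibitem{AS} N.~Alon and J.~H.~Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{BSTT} A.~Bondy, J.~Shen, S.~Thomass\'e and C.~Thomassen, Density conditions for triangles in multipartite graphs, \emph{Combinatorica} 26 (2006), 121--131.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{CN} P.~Csikv\'ari and Z.~L.~Nagy, The density Tur\'an problem, \emph{Combin. Probab. Comput.} 21 (2012), 531--553.

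\bibitem{DM} A.~Diwan and D.~Mubayi, Tur\'an's theorem with colors, manuscript, 2006.

\bibitem{EL} P.~Erd\H{o}s and L.~Lov\'asz, Problems and results on 3-chromatic hypergraphs and some related questions, in \emph{Infinite and Finite Sets}, North-Holland, 1975, 609--627.

\bibitem{FMR} V.~Falgas-Ravry, K.~Markstr\"om and E.~R\"aty, Rainbow variations on a theme by Mantel: extremal problems for Gallai colouring templates, arXiv:2212.07180.

\bibitem{GS} S.~Glock and B.~Sudakov, An average degree condition for independent transversals, \emph{J. Combin. Theory Ser. B} 154 (2022), 370--391.

\bibitem{HS} D.~G.~Harris and A.~Srinivasan, The Moser--Tardos framework with partial resampling, \emph{J. ACM} 66 (2019).

\bibitem{HLLWX} K.~He, L.~Li, X.~Liu, Y.~Wang and M.~Xia, Variable-version Lov\'asz Local Lemma: beyond Shearer's bound, \emph{Proc. FOCS 2017}.

\bibitem{IKLS} S.~Im, J.~Kim, H.~Lee and H.~Seo, On rainbow Tur\'an densities of trees, arXiv:2312.15956.

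\bibitem{KS} K.~Kolipaka and M.~Szegedy, Moser and Tardos meet Lov\'asz, \emph{Proc. STOC 2011}.

\bibitem{LMT} A.~Lamaison, A.~M\"uyesser and M.~Tait, On a colored Tur\'an problem of Diwan and Mubayi, arXiv:2010.02953.

\bibitem{LS} P.-S.~Loh and B.~Sudakov, Independent transversals in locally sparse graphs, \emph{J. Combin. Theory Ser. B} 97 (2007), 904--918.

\bibitem{MTh} K.~Markstr\"om and C.~Thomassen, Partite Tur\'an-densities for complete $r$-uniform hypergraphs on $r+1$ vertices, \emph{J. Comb.} 12 (2021).

\bibitem{MT} R.~A.~Moser and G.~Tardos, A constructive proof of the general Lov\'asz Local Lemma, \emph{J. ACM} 57 (2010).

\bibitem{Nagy} Z.~L.~Nagy, A multipartite version of the Tur\'an problem -- density conditions and eigenvalues, \emph{Electron. J. Combin.} 18 (2011), P46.

\bibitem{Shearer} J.~B.~Shearer, On a problem of Spencer, \emph{Combinatorica} 5 (1985), 241--245.

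\end{thebibliography}

\end{document}
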